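\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}

\title{Inferences on Quadratic Functionals in Linear Regression:\\ From Moderate Dimension to Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Cheng proved that a bias-corrected least squares estimator of $\|\beta\|^2$ is asymptotically normal when $\lim p/n<1$, for sub-Gaussian designs with unknown covariance and errors with eight moments. We prove this limit theorem whenever $n-p\to\infty$, with four moments for both design and errors.

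We then determine, up to constants and for every $p$, the minimax rate for estimating $\|\beta\|^2$, the error variance, the signal strength and the fraction of variance explained, when the covariance is unknown and well conditioned. Root-$n$ estimation is possible if and only if $\limsup p/n<1$. The least squares estimator is rate optimal exactly when $n-p\gtrsim n/\log n$. At $p=n$ the rate for $\|\beta\|^2$ is $(\log n)^{3/2}/\sqrt n$. When $p/n$ has a finite limit above one, it is $n^{-\omega/2}\log n$, where $\omega<1$ is the elliptic exponent that Lu found for linear functionals. The proofs use U-statistics of logarithmic order and a conjugate prior on spiked covariances.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ i.i.d.\ pairs from the model
\begin{equation}\label{model}
Y_i=X_i^T\beta+\epsilon_i,\qquad \beta\in\mathbb R^p,\quad \mathrm{Cov}(X_i)=\Sigma,\quad \var(\epsilon_i)=\sigma^2 .
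\end{equation}
The parameters $\beta$, $\Sigma$ and $\sigma^2$ are unknown, and no sparsity is assumed. The targets are $\theta=\|\beta\|^2$, the error variance $\sigma^2$, the signal strength $\eta=\beta^T\Sigma\beta$, and the fraction of variance explained $\rho=\eta/(\eta+\sigma^2)$. We write $\SNR=\eta/\sigma^2$.

Let $X$ be the $n\times p$ design matrix and $Y$ the response vector. For $d=n-p>0$, put $A=(X^TX)^{-1}$, $\hat\beta=AX^TY$ and $\hat\sigma^2=\|Y-X\hat\beta\|^2/d$. Guo and Cheng \cite{GC} proposed the following correction of ordinary least squares (OLS), together with a variance estimator:
\begin{equation}\label{ols}
\hat\theta=\|\hat\beta\|^2-\hat\sigma^2\tr A,\qquad
\hat\zeta^2=4\hat\sigma^2\hat\beta^TA\hat\beta-2\hat\sigma^4\tr A^2+2\hat\sigma^4(\tr A)^2/d .
\end{equation}
They showed that $(\hat\theta-\theta)/\hat\zeta$ is asymptotically standard normal, and that $\hat\theta$ is rate optimal, when $\lim p/n<1$. It is natural to ask whether this restriction comes from the proof, from the estimator, or from the problem itself.

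We answer each part of this question. The limit theorem needs only $d\to\infty$ (Theorem \ref{T1}). The estimator ceases to be optimal once $d\ll n/\log n$, and the root-$n$ rate is unattainable by any method unless $p/n$ stays below one. The last two facts follow from Theorem \ref{T2}, which gives the minimax rate for every $p$. Three of its regimes are shown below, with $\omega\in(0,1)$ given by \eqref{omega}.
\begin{center}
\begin{tabular}{lcc}
\hline
Regime & $\|\beta\|^2$ & $\sigma^2$, $\eta$, $\rho$\\ \hline
$p\le n-n/\log n$ & $n(n-p)^{-3/2}$ & $(n-p)^{-1/2}$\\
$|n-p|\le n/\log n$ & $n^{-1/2}(\log n)^{3/2}$ & $n^{-1/2}(\log n)^{1/2}$\\
$1<\lim p/n<\infty$ & $n^{-\omega/2}\log n$ & $n^{-\omega/2}$\\ \hline
\end{tabular}
\end{center}

{\bf Related Works}. Leave-out estimators extend inference on quadratic forms to heteroskedastic and clustered errors \cite{KSS,AS,KMWZ}. That theory keeps the leverages away from one, which forces $\limsup p/n<1$. When $\Sigma$ is known, the root-$n$ rate is available for any finite limit of $p/n$ \cite{Di,VG,CLM}. For unknown $\Sigma$ and $p>n$, Kong and Valiant \cite{KV} obtained consistency by combining polynomial approximation with U-statistics, which are related to higher-order influence functions \cite{Ro}; see also \cite{HLP}. Our estimator has their form. Their error bound at degree $j$ carries a factor $j^{O(j)}$, so it yields no polynomial rate when $p\asymp n$. The lower bounds in \cite{VG,KV} for unknown $\Sigma$ concern $p\ge n^{1+c}$. Functional estimation in the proportional regime is listed among the open problems in \cite[Section 4.4]{Ma}.

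The closest work is that of Lu \cite{Lu} on a \emph{linear} functional $v^T\beta$. Assuming moments of all orders and $1<\liminf p/n\le\limsup p/n<\infty$, Lu showed that the minimax squared error has order $n^{-\omega}$, and proved asymptotic normality of a contour integral of ridge estimators. The exponent $\omega$, the slit disc that defines it, and the hyperbolic cosine filters used in our Lemma \ref{L3} all appear there. We treat quadratic functionals, for which $\|\beta\|^2$ costs an additional logarithm. We also cover the transition at $p=n$ and the case $p/n\to\infty$, under four moments. The duality between polynomial approximation and moment matching that links our two bounds is standard; see, e.g., \cite{WY}.

Section \ref{S2} states the results and Section \ref{S3} gives their applications. The Appendix contains the proofs.

{\bf Notation}. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $(n)_m=n!/(n-m)!$. The Chebyshev polynomials of the first and second kinds are $\sT_j$ and $\mathsf U_j$, and $\sE(h)=\{\cosh z:|\mathrm{Re}\,z|<h\}$ is an ellipse with foci $\pm1$. Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ depend only on $a$ and $\kappa$ below.

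\section{Statistical Inference for Quadratic Functionals}\label{S2}

Fix $a\in(0,1)$ and $\kappa\ge3$. Everything else may vary with $n$.

\medskip\noindent{\bf Condition A.}
\begin{itemize}
\item[A1.] $X_i=\Sigma^{1/2}Z_i$, where the $Z_i$ are i.i.d.\ and have independent coordinates with mean zero, variance one and fourth moments at most $\kappa$.
\item[A2.] The $\epsilon_i$ are i.i.d., independent of $X$, with mean zero, variance $\sigma^2>0$ and $\E\epsilon_i^4\le\kappa\sigma^4$.
\item[A3.] $aI_p\preceq\Sigma\preceq I_p$.
\item[A4.] $\|\beta\|\le1$ and $1/4\le\sigma^2\le1$.
\end{itemize}
Any other fixed spectral bounds reduce to A3 by rescaling $X$. Condition A4 is not used in Theorem \ref{T1}. We begin with the range in which OLS is defined.

\begin{lemma}\label{L1}
Assume {\rm A1}, {\rm A3} and $p<n$. With probability at least $1-Ce^{-cd}$, the matrix $A$ exists, $\|A\|\le Cn/d^2$ and $\tr A\le Cp/d$. If $d\to\infty$, then also $p/d=O_\pr(\tr A)$.
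\end{lemma}

\begin{theorem}\label{T1}
Assume {\rm A1--A3}, $n-p\to\infty$ and $p+n\,\SNR\to\infty$.

{\rm(a)} $(\hat\theta-\theta)/\hat\zeta\to N(0,1)$ in distribution.

{\rm(b)} If in addition $(pn)^{1/2}(n-p)^{-3/2}=o(\SNR)$, then $\hat\theta/\theta\to1$ in probability.
\end{theorem}

\begin{remark}\rm
For $\lim p/n<1$, this is the studentized form of Theorems 1 and 3 of \cite{GC}, without their sub-Gaussian, eighth-moment and $\|\beta\|_\infty$ assumptions. The condition in (b) then reduces to theirs. When $p/n\to1$, the average leverage tends to one and the least eigenvalue of $X^TX/n$ tends to zero.
\end{remark}

We now allow any $p$. For $\tau>1$, define
\begin{equation}\label{omega}
\omega=\frac{I(1)}{I(\sqrt\tau)},\qquad I(x)=\int_{1-a}^{x}\frac{dy}{\sqrt{y(y-1+a)\{1-(1-a)y/\tau\}}},
\end{equation}
and set $\omega=1$ for $\tau\le1$. For example, $\omega\approx0.78$ when $\tau=2$ and $a=1/2$. Put
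\[
L=\min\Big\{\log n,\frac{\max(1,\tau)}{|1-\tau|}\Big\},\qquad
k=\begin{cases}L,&\tau\le1,\\ 1+\log n/\log(1+\tau),&\tau>1,\end{cases}
\]
and
\begin{equation}\label{rates}
\cR_1(\tau)=L^{1/2}n^{-\omega/2},\qquad \cR_2(\tau)=k\,L^{1/2}n^{-\omega/2}.
\end{equation}

\begin{theorem}\label{T2}
Let $\mathcal P$ be the set of laws satisfying {\rm A1--A4}, and $\mathcal G$ its subset with Gaussian design and errors. Let $(\psi,\ell)$ be one of $(\|\beta\|^2,2)$, $(\sigma^2,1)$, $(\eta,1)$ and $(\rho,1)$. For every $\alpha\in(0,1)$ there are $C_\alpha$ and $n_0$, depending only on $(a,\kappa,\alpha)$, such that the following hold for all $n\ge n_0$ and all $p\ge1$.

{\rm(a)} There is an estimator $\hat\psi$ with
$\sup_{\mathcal P}\pr\{|\hat\psi-\psi|>C_\alpha\cR_\ell(p/n)\}\le\alpha$.

{\rm(b)} Every estimator $T$ satisfies
$\sup_{\mathcal G}\pr\{|T-\psi|\ge c\,\cR_\ell(p/n)\}\ge1/4$.
\end{theorem}

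For $d\ge n/\log n$, part (a) is attained by $\hat\theta$ and $\hat\sigma^2$. To describe the estimator in the remaining range, let $\gamma=\E(Y_iX_i)=\Sigma\beta$, so that $\eta=\gamma^T\Sigma^{-1}\gamma$ and $\theta=\gamma^T\Sigma^{-2}\gamma$. For a real polynomial $f(t)=\sum_jc_jt^j$, the statistic
\begin{equation}\label{ustat}
\hat\theta_f=\sum_j\frac{c_j}{(n)_{j+2}}\sum_{i_0,\dots,i_{j+1}\ \rm distinct}
Y_{i_0}X_{i_0}^T(X_{i_1}X_{i_1}^T)\cdots(X_{i_j}X_{i_j}^T)X_{i_{j+1}}Y_{i_{j+1}}
\end{equation}
is unbiased for $\gamma^Tf(\Sigma)\gamma$. Its variance is governed by the norm
\[
\|f\|_\tau^2=\frac1{2\pi}\int_0^{2\pi}|f(1-\sqrt\tau e^{\mathrm i\phi})|^2d\phi .
\]
This is the sum of the squared coefficients of $f$ in powers of $w=(1-t)/\sqrt\tau$. Set
\[
r=\frac{1-a}{\sqrt{1-a/2}}<1,\qquad J=\Big\lceil\frac{\log n}{2\log(1/r)}\Big\rceil .
\]
If $\tau\ge1-a/2$ and $t\in[a,1]$, then $0\le w\le r$. Also $r^J\le n^{-1/2}$.

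\begin{lemma}\label{L2}
Assume {\rm A1--A3}, and let $\tau\ge\max(1,p/n)$. For all $n\ge n_0(a,\kappa)$ and all $f$ of degree at most $J$,
\[
\var(\hat\theta_f)\le C(\eta+\sigma^2)^2\,\frac\tau n\,\|f\|_\tau^2 .
\]
\end{lemma}

No factor in this bound grows with the degree. Balancing bias against standard deviation leads to
\begin{equation}\label{approx}
\cE_\ell(\tau)=\min_{\deg f\le J}\Big\{\max_{a\le t\le1}|f(t)-t^{-\ell}|+\delta\|f\|_\tau\Big\},\qquad \delta=\sqrt{\tau/n}.
\end{equation}

\begin{lemma}\label{L3}
For large $n$, $\ell\in\{1,2\}$ and all $\tau\ge1-a/2$, we have $\cE_\ell(\tau)\asymp\cR_\ell(\tau)$. This remains true if $[a,1]$ is replaced by $[a+1/\log n,1]$ in \eqref{approx}.
\end{lemma}

When $d<n/\log n$, we estimate $\eta$ (for $\ell=1$) and $\theta$ (for $\ell=2$) by $\hat\theta_f$, where $f$ is a minimizer in \eqref{approx} with $\tau=\max(1,p/n)$. The lower bound is built from the dual of the same minimization.

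\begin{remark}\rm
For $p\ge n$ we obtain rates and confidence intervals, but we do not prove a limit law. The estimator \eqref{ustat} requires the spectral bounds in A3, and we do not study its computational cost.
\end{remark}

\section{Applications}\label{S3}

\subsection{Confidence intervals for $\|\beta\|^2$, $\sigma^2$, $\eta$ and $\rho$}

By Theorem \ref{T1}, the normal interval for $\|\beta\|^2$ based on \eqref{ols} stays valid as $p/n\to1$. Theorem \ref{T2} supplies intervals of optimal length in every dimension.

\begin{corollary}
In the setting of Theorem \ref{T2}, the interval $\hat\psi\pm C_\alpha\cR_\ell(p/n)$ has coverage at least $1-\alpha$ over $\mathcal P$. Any interval with coverage at least $0.9$ over $\mathcal G$ satisfies $\sup_{\mathcal G}\pr\{\text{length}\ge c\,\cR_\ell(p/n)\}\ge0.15$.
\end{corollary}

The second statement is Theorem \ref{T2}(b) applied to the midpoint of the interval.

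\subsection{The ranges of root-$n$ estimation and of OLS}

\begin{corollary}
Let $p=p_n$ be any sequence. The following statements hold uniformly over $\mathcal P$, and {\rm(i)} and {\rm(ii)} apply to each of the four targets.
\begin{itemize}
\item[\rm(i)] Root-$n$ estimation is possible if and only if $\limsup p/n<1$.
\item[\rm(ii)] Consistent estimation is possible if and only if $\log(1+p/n)=o(\log n)$.
\item[\rm(iii)] If $d\to\infty$, then $\hat\theta$ attains the minimax rate if and only if $n/d=O(\log n)$.
\end{itemize}
\end{corollary}

Parts (i) and (ii) follow from \eqref{rates}, since $\omega\asymp1/\log(1+\tau)$ for $\tau>1$, and $\omega$ is bounded away from one when $\tau-1$ is bounded away from zero. Part (ii) is essentially known from \cite{KV}. For (iii), Theorem \ref{T1} and \eqref{zeta} show that the error of $\hat\theta$ has exact order $nd^{-3/2}$ when $p/n\to1$.

\appendix
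\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\makeatletter\@removefromreset{equation}{section}\makeatother
\setcounter{equation}{0}
\begin{center}\bf\Large Appendix\end{center}

\section{Proofs of main theoretical results}

We often use the following consequence of bounded fourth moments. If $z$ is $Z_i$ or $\epsilon/\sigma$, then $\var(z^TBz)\le C\|B\|_F^2$ and $\E(b^Tz)^4\le C\|b\|^4$ for any fixed matrix $B$ and vector $b$.

\medskip\noindent{\bf Proof of Lemma \ref{L1}:}
Let $Z$ have rows $Z_i^T$. We use Theorem 2 of \cite{DF}: an $n\times m$ matrix, $m\le n$, with independent entries as in A1 has least singular value at most $x(\sqrt{n+1}-\sqrt m)$ with probability at most $(Cx)^{n-m+1}+e^{-cn}$. Apply it with a small constant $x$ to the first $p-j$ columns of $Z$, for each $0\le j<p$. By interlacing and a union bound, with probability at least $1-Ce^{-cd}$ the $(j+1)$th smallest eigenvalue of $Z^TZ$ is at least $c(d+j)^2/n$ for every $j$. Both upper bounds follow from A3 and $\sum_{j<p}(d+j)^{-2}\le2p/(dn)$.

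Let $D_j$ be the distance from column $j$ of $Z$ to the span of the other columns. Then $\tr A\ge\tr(Z^TZ)^{-1}=\sum_jD_j^{-2}\ge p^2/\sum_jD_j^2$. Given the other columns, and provided that they are linearly independent, $D_j^2$ has mean $d+1$. Markov's inequality gives the last claim. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{T1}:}
By scaling, let $\sigma=1$. Passing to subsequences, assume that $p/n\to\tau\in[0,1]$ and that $p$ is bounded or tends to infinity. We work on the event of Lemma \ref{L1}. With $H=XAX^T$,
\begin{equation}\label{lq}
\hat\theta-\theta=\epsilon^TM\epsilon+2v^T\epsilon,\qquad
M=XA^2X^T-\frac{\tr A}{d}(I_n-H),\quad v=XA\beta .
\end{equation}
Here $\tr M=0$, $\|M\|\le Cn/d^2$, $\|M\|_F^2=\tr A^2+(\tr A)^2/d$ and $\|v\|^2=\beta^TA\beta$. Put $\zeta^2=2\|M\|_F^2+4\|v\|^2$. We have $\|M\|_F^2\ge(\tr A)^2(1/p+1/d)$ and $\|v\|^2\ge\|\beta\|^4/\|X\beta\|^2$. Together with Lemma \ref{L1}, this gives
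\begin{equation}\label{zeta}
\frac{pn}{d^3}=O_\pr(\|M\|_F^2),\qquad \frac{\|\beta\|^2}{n}=O_\pr(\|v\|^2),\qquad
\zeta^2\le C\Big(\frac{n\|\beta\|^2}{d^2}+\frac{pn}{d^3}\Big).
\end{equation}
It follows that $\|M\|=o_\pr(\zeta)$. Indeed, $\|M\|^2/\zeta^2=O_\pr(1/p+1/d)$, and for bounded $p$ this ratio is $O_\pr\{1/(n\|\beta\|^2)\}$. The main task is to prove
\begin{equation}\label{deloc}
\sum_iM_{ii}^2=o_\pr(\zeta^2),\qquad \max_i|v_i|=o_\pr(\zeta).
\end{equation}

\emph{Step 1: a regularized leave-one-out bound.}
Fix $s\in(0,1)$. Let $G_s=\{I_n+XX^T/(sn)\}^{-1}$ and $W=(X^TX+snI_p)^{-1}$, and let $W_i$ be $W$ computed without observation $i$. By the Sherman--Morrison formula,
\[
g_i:=(G_s)_{ii}=(1+q_i)^{-1},\qquad q_i=X_i^TW_iX_i .
\]
Put $\bar q=\tr(\Sigma W)$ and $\bar g=(1+\bar q)^{-1}$. We have $0\le\tr(\Sigma W_i)-\bar q\le1/(sn)$ and $\|\Sigma^{1/2}W_i\Sigma^{1/2}\|_F^2\le1/(s^2n)$. Hence $\E(q_i-\bar q)^2=O(1/n)$.

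Given $W_i$, view $q_i$ as a quadratic form in $Z_i$. Its off-diagonal part has fourth moment $O(n^{-2})$. Its diagonal part is a sum of independent nonnegative variables whose second moments sum to $O(1/n)$, so a fixed downward deviation has probability exponentially small in $n$. A union bound now gives
\begin{equation}\label{gi}
\sum_i(g_i-\bar g)^2=O_\pr(1),\qquad \max_ig_i\le\bar g+o_\pr(1).
\end{equation}
Moreover, $n^{-1}\sum_ig_i=d/n+s\tr W\le d/n+s/(a\bar g)$. Therefore
\begin{equation}\label{gmax}
\max_ig_i\le\sqrt{s/a}+o_\pr(1)\qquad\text{if }\tau=1 .
\end{equation}

\emph{Step 2: the diagonal of $M$.}
If $\tau=0$, then $|M_{ii}|\le C(\|X_i\|^2+p)/n^2$, so $\sum_iM_{ii}^2=O_\pr(p^2/n^3)=o_\pr(\zeta^2)$.

If $0<\tau<1$, the nonzero eigenvalues of $XX^T$ exceed a constant times $n$. Comparing eigenvalues shows that $M$ differs from $(G_{2s}-G_s)/(sn)-(\tr A/d)G_s$ by at most $C_\tau s/n$ in operator norm, where $C_\tau$ does not depend on $s$. Since $\tr M=0$, \eqref{gi} gives
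\[
\sum_iM_{ii}^2=\min_x\sum_i(M_{ii}-x)^2\le O_\pr(n^{-2})+2C_\tau^2s^2/n .
\]

If $\tau=1$, the eigenvalue of $M$ at an eigenvalue $x\ge0$ of $XX^T$ has modulus at most $\min(Cn/d^2,1/x)$. For large $n$ this is at most $C(n/d^2)\{1+x/(sn)\}^{-1}$, so $|M_{ii}|\le Cg_in/d^2$. Since $\sum_i|M_{ii}|\le2\tr A$, we obtain $\sum_iM_{ii}^2\le C(pn/d^3)\max_ig_i$.

In the last two cases, let $s\downarrow0$ and use \eqref{zeta} and \eqref{gmax}.

\emph{Step 3: the coordinates of $v$.}
We have $v=G_sv+XW\beta$ and $|X_i^TW\beta|\le|X_i^TW_i\beta|$. The last variable has fourth moment at most $C\|\beta\|^4/(sn)^4$. Thus the largest coordinate of $XW\beta$ is $O_\pr(\|\beta\|n^{-3/4})=o_\pr(\zeta)$. If $\tau<1$, then $\|G_sv\|\le C_\tau s\|v\|$, because $v$ lies in the column space of $X$. If $\tau=1$, then $|(G_sv)_i|\le\sqrt{g_i}\|v\|$, and \eqref{gmax} applies. Letting $s\downarrow0$ completes the proof of \eqref{deloc}.

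\emph{Step 4: normality and studentization.}
Condition on $X$. By \eqref{deloc}, the diagonal part $\sum_iM_{ii}(\epsilon_i^2-1)$ of \eqref{lq} is negligible. The rest is a multilinear polynomial of degree two. In it, the squared coefficients involving any one $\epsilon_i$ sum to at most $4\|M\|^2+4v_i^2=o_\pr(\zeta^2)$. For such polynomials in independent standardized variables with bounded third absolute moments, replacing the variables by Gaussians changes the distribution function by $o(1)$ \cite[Theorem 2.1]{MOO}.

For Gaussian errors, restore the diagonal and diagonalize $M$, with eigenvalues $\lambda_j$ and coordinates $\tilde v_j$ of $v$. The logarithm of the characteristic function of $(\hat\theta-\theta)/\zeta$ is
\[
-\sum_j\Big\{\frac12\log(1-2\mathrm it\lambda_j/\zeta)+\frac{2t^2\tilde v_j^2/\zeta^2}{1-2\mathrm it\lambda_j/\zeta}\Big\}
=-\frac{t^2}2+O\Big(\frac{|t|^3\|M\|}{\zeta}\Big).
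\]
So $(\hat\theta-\theta)/\zeta\to N(0,1)$.

Given $X$, the estimator $\hat\sigma^2$ has mean one and variance at most $C/d$. The statistic $\hat\beta^TA\hat\beta$ has mean $\|v\|^2+\tr A^2$ and variance at most $C(\beta^TA^3\beta+\tr A^4)\le C\|M\|^2\zeta^2$. Hence $\hat\zeta/\zeta\to1$, which proves (a). Part (b) follows from \eqref{zeta}, since $n/d^2\le(2pn/d^3)^{1/2}$. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Lemma \ref{L2}:}
Let $V=\eta+\sigma^2$, and let $\lambda$ be normalized arc length on the circle $|u-1|=\sqrt\tau$. Since $\tau\ge1$,
\begin{equation}\label{disc}
|u-t|\ge\sqrt\tau-(1-t)\ge\sqrt\tau\,t\qquad\text{for }|u-1|\ge\sqrt\tau,\ t\in[a,1].
\end{equation}

\emph{Step 1: Hoeffding decomposition.}
Put $z_i=(Z_i^T,\epsilon_i/\sigma)^T$ and $\Delta_i=z_iz_i^T-I_{p+1}$. Let $D$ be the matrix with $(X_i^T,Y_i)^T=Dz_i$, and let $\Gamma=DD^T$. By Cauchy's formula,
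\[
\gamma^Tf(\Sigma)\gamma=\int f(u)(u-1)G(u,\Gamma)\,d\lambda(u),\qquad G(u,\Gamma)=V+\gamma^T(u-\Sigma)^{-1}\gamma .
\]
The function $G$ is the Schur complement of the upper left block in $\Gamma-\diag(uI_p,0)$. Add to the last row and column the combination of the others with coefficients $(u-\Sigma)^{-1}\gamma$. This makes the matrix block diagonal, and such an operation preserves Schur complements. A Neumann series then gives, for small symmetric $\Delta$,
\[
G(u,\Gamma+D\Delta D^T)=G(u,\Gamma)+\sum_{m\ge1}\xi_u^T\Delta(B_u\Delta)^{m-1}\xi_u,
\]
where
\[
\xi_u=\binom{u(u-\Sigma)^{-1}\Sigma^{1/2}\beta}{\sigma},\qquad B_u=\diag\{\Sigma(u-\Sigma)^{-1},0\}.
\]
By \eqref{disc}, $\|\xi_u\|^2\le4V$ and $\|B_u\|\le\tau^{-1/2}$ on the circle. Define the real multilinear forms
\[
\cH_m(\Delta_1,\dots,\Delta_m)=\int f(u)(u-1)\,\xi_u^T\Delta_1B_u\Delta_2\cdots B_u\Delta_m\xi_u\,d\lambda(u),
\]
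and let $\|\cH_m\|_F^2$ be the sum of their squared coefficients.

The statistic $\hat\theta_f$ arises from the polynomial $\Gamma\mapsto\gamma^Tf(\Sigma)\gamma$ by replacing the factors $\Gamma$ with $\Gamma+D\Delta_iD^T$, using distinct indices $i$, and averaging. Such an average depends only on the symmetrization of a multilinear form, which is determined by its values on the diagonal. Therefore
\[
\hat\theta_f-\E\hat\theta_f=\sum_{m=1}^{J+2}\frac1{(n)_m}\sum_{i_1,\dots,i_m\ \rm distinct}\cH_m(\Delta_{i_1},\dots,\Delta_{i_m}).
\]
The $\Delta_i$ are independent and centered, so
\begin{equation}\label{hoeff}
\var(\hat\theta_f)=\sum_{m=1}^{J+2}\frac1{(n)_m}\sum_{\pi}\E\{\cH_m(\Delta_1,\dots,\Delta_m)\,\cH_m(\Delta_{\pi(1)},\dots,\Delta_{\pi(m)})\},
\end{equation}
where $\pi$ runs over the permutations of $1,\dots,m$.

\emph{Step 2: diagrams.}
With $\kappa_b=\E z_{ib}^4-3$, the entries of $\Delta_i$ satisfy
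\[
\E(\Delta_{bc}\Delta_{b'c'})=1_{\{b=b',\,c=c'\}}+1_{\{b=c',\,c=b'\}}+\kappa_b1_{\{b=c=b'=c'\}} .
\]
Call these terms parallel, crossed and diagonal. A \emph{diagram} consists of $\pi$ and a choice of one term for each of the $m$ matrices. A diagonal term is reproduced in expectation by replacing $\Delta_i$ with $\diag(\kappa_be_b)$ in the first factor and with $\diag(e_b)$ in the second, where the $e_b$ are fresh independent random signs.

Fix the two integration variables and the signs. Each factor in \eqref{hoeff} is a chain with $m-1$ edges $B$ and two ends $\xi$. A diagram joins the two chains into closed cycles and two open paths, and its value is the product of the corresponding traces and bilinear forms. Every cycle uses an edge of each chain. Apart from the factors $\kappa_b$, its trace therefore has modulus at most $p/\tau\le n$, and the two paths together contribute at most $16V^2$.

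Call a cycle with exactly two edges a \emph{rung}. Suppose that $q$ edges of the first chain lie in no rung. The same is then true of the second chain. Cycles other than rungs have at least three edges, so the total number of cycles is at most
\[
(m-1-q)+2q/3=m-1-q/3 .
\]
Cutting the first chain at these $q$ edges leaves $q+1$ blocks. In a block of length at least two, either all terms are parallel and the partners in the second chain occupy consecutive increasing positions, or all terms are crossed and the positions are consecutive and decreasing. So the diagram is determined by the cuts, together with the partner and the type of the first matrix in each block. There are at most $m^q(3m)^{q+1}$ such diagrams, and each has at most $q+1$ diagonal terms. As $m\le J+2=O(\log n)$, for large $n$ the diagrams with $q\ge1$ contribute at most
\[
16V^2\tau\|f\|_\tau^2\sum_{q\ge1}m^q(3m\kappa)^{q+1}n^{m-1-q/3}\le CV^2\tau\|f\|_\tau^2\,m^3n^{m-4/3}.
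\]
There are at most three diagrams with $q=0$. By the Cauchy--Schwarz inequality, each contributes at most $\kappa\|\cH_m\|_F^2$ after integration. Since $(n)_m\ge n^m/2$ and $J^4n^{-1/3}\to0$, it remains to prove
\begin{equation}\label{main}
\sum_{m\ge1}n^{-(m-1)}\|\cH_m\|_F^2\le16V^2\tau\|f\|_\tau^2 .
\end{equation}

\emph{Step 3: a Bessel inequality.}
Let $\phi_t(u)=\sqrt\tau\,t/(u-t)$. Outside the circle this function is holomorphic, vanishes at infinity, and has modulus at most one by \eqref{disc}. If $F$ is holomorphic and bounded there, then in $L^2(\lambda)$,
\[
\|x+\phi_tF\|^2=|x|^2+\|\phi_tF\|^2\le|x|^2+\|F\|^2 .
\]
Iterating, as in the proof of Littlewood's subordination theorem, gives $\|\sum_{m\ge1}x_m\phi_{t_1}\cdots\phi_{t_{m-1}}\|^2\le\sum_m|x_m|^2$ for any $t_1,t_2,\ldots\in[a,1]$. By duality,
\begin{equation}\label{bessel}
\sum_{m\ge1}\Big|\int g\,\phi_{t_1}\cdots\phi_{t_{m-1}}\,d\lambda\Big|^2\le\int|g|^2d\lambda .
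\end{equation}
Compute $\|\cH_m\|_F$ in an eigenbasis of $\Sigma$, and let $t_1,t_2,\ldots$ be independent uniform draws from its eigenvalues. With $g_{bc}(u)=f(u)(u-1)\xi_{u,b}\xi_{u,c}$,
\[
\|\cH_m\|_F^2=(p/\tau)^{m-1}\sum_{b,c}\E\Big|\int g_{bc}\,\phi_{t_1}\cdots\phi_{t_{m-1}}\,d\lambda\Big|^2 .
\]
Now \eqref{main} follows from \eqref{bessel}, $p/\tau\le n$ and $\sum_{b,c}|g_{bc}|^2\le16V^2\tau|f|^2$. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Lemma \ref{L3}:}
Write $b=1-a$, use the variable $x=1-t$, and set
\[
\mathsf K=\int_0^b\frac{dy}{\sqrt{y(b-y)(1-by/\tau)}},\qquad \Theta(x)=\frac{\pi I(x)}{\mathsf K},\qquad \Theta_0=\Theta(1),\quad\Theta_1=\Theta(\sqrt\tau).
\]
From these integrals, $\mathsf K\asymp1$, $\Theta_0\asymp1$ and $\Theta_1\asymp\log(1+\tau)$. The difference $\Theta_1-\Theta_0$ has the sign of $\tau-1$. Its modulus is of order $|\tau-1|$ for $\tau\le2$, and is bounded below for $\tau\ge2$.

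The Schwarz--Christoffel map $\Theta$ sends the upper half-plane onto a rectangle of height $\pi$, whose vertices are the images of $0,b,\tau/b,\infty$. Inversion in the circle $|x|=\sqrt\tau$ exchanges these points in pairs, so this circle goes to the vertical midline. By reflection, $\varphi=\cosh\Theta$ maps $\mathbb C\setminus[\tau/b,\infty)$ conformally onto $\sE(2\Theta_1)$. It maps the disc $|x|<\sqrt\tau$ onto $\sE(\Theta_1)$, and $[0,b]$ onto $[-1,1]$.

On the circle, $|x\Theta'(x)|\asymp1$. Parseval's identity in the variable $\mathrm{Im}\,\Theta$ therefore gives
\begin{equation}\label{norm}
\|f\|_\tau^2\asymp\sum_jc_j^2e^{2j\Theta_1}\qquad\text{for }f=\sum_jc_j\sT_j\circ\varphi .
\end{equation}

Expand $t^{-\ell}=\sum_ja_j\sT_j\circ\varphi$. As a function of $\varphi$, the left side has one pole, of order $\ell$, at $\cosh\Theta_0$. The map $\varphi$ depends continuously on $1/\tau\in[0,(1-a/2)^{-1}]$, and is affine when $1/\tau=0$. By compactness, the leading coefficient at the pole has order one, and removing the principal part leaves a function bounded uniformly on $\sE(\Theta_0+c)$. Using
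\[
\frac1{\cosh\Theta_0-z}=\frac1{\sinh\Theta_0}\Big\{1+2\sum_{j\ge1}e^{-j\Theta_0}\sT_j(z)\Big\}
\]
and its derivative in $\Theta_0$, we obtain $|a_j|\le C(j+1)^{\ell-1}e^{-j\Theta_0}$, with a matching lower bound for all $j$ above a constant. We claim that
\begin{equation}\label{S}
\cE_\ell(\tau)^2\asymp\mathcal S^2:=\sum_{j\ge0}(j+1)^{2\ell-2}e^{-2j\Theta_0}\min(1,\delta^2e^{2j\Theta_1}).
\end{equation}

For the lower bound, the squared uniform error of $f$ is at least $\frac12\sum_j(c_j-a_j)^2$. Combine this with \eqref{norm} and the inequality $(c_j-a_j)^2+yc_j^2\ge\frac12a_j^2\min(1,y)$. The boundedly many initial terms of $\mathcal S^2$ cause no loss, because the minimum in \eqref{S} is nondecreasing in $j$.

For the upper bound, let $f$ be the sum of the terms $a_j\sT_j\circ\varphi$ with $\delta e^{j\Theta_1}\le1$. Its uniform error and $\delta\|f\|_\tau$ are both at most $C\mathcal S$. Now truncate its Taylor series in $w$ at degree $J$. This does not increase the norm, and it changes $f$ on $[a,1]$ by at most $Cr^J\|f\|_\tau\le C\delta\|f\|_\tau$. So \eqref{S} holds.

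The minimum in \eqref{S} reaches one at $j=\log n/(2\Theta_1)+O(1)$, and the terms decay geometrically from there. For $\tau\le1$, this gives
\[
\mathcal S^2\asymp n^{-1}\sum_{j\le\log n/(2\Theta_1)}(j+1)^{2\ell-2}e^{-2j(\Theta_0-\Theta_1)}\asymp L^{2\ell-1}/n .
\]
For $\tau>1$, the largest term has order $k^{2\ell-2}n^{-\Theta_0/\Theta_1}$, and the sum exceeds it by a factor of order $\min\{k,1+1/(\Theta_1-\Theta_0)\}\asymp L$. Since $\Theta_0/\Theta_1=\omega$, we have $\mathcal S\asymp\cR_\ell(\tau)$ in both cases.

Finally, all these bounds are uniform when the left endpoint varies near $a$. The substitution $y=b\cosh^2(\phi/2)$ in \eqref{omega} shows that $\omega$ is locally Lipschitz in $a$, uniformly in $\tau$. So moving $a$ by $1/\log n$ changes $n^{-\omega}$ by a bounded factor. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{T2}(a):}
Suppose that $d\ge n/\log n$, so that $L=n/d$. On the event of Lemma \ref{L1}, $\hat\theta$ and $\hat\sigma^2$ are unbiased given $X$. By \eqref{lq} and \eqref{zeta}, their conditional variances are at most $Cn^2/d^3=C\cR_2^2$ and $C/d=C\cR_1^2$.

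Otherwise let $\tau=\max(1,p/n)$, which leaves $\cR_\ell$ unchanged, and let $f$ minimize \eqref{approx}. As $\|\gamma\|\le1$, Lemmas \ref{L2} and \ref{L3} give $\E(\hat\theta_f-\gamma^T\Sigma^{-\ell}\gamma)^2\le C\cR_\ell^2$.

In both cases $\|Y\|^2/n$ estimates $\eta+\sigma^2\ge1/4$ with variance at most $C/n\le C\cR_1^2$. So an estimator of $\sigma^2$ or $\eta$ yields estimators of all of $\sigma^2,\eta,\rho$ at the same rate. Chebyshev's inequality finishes the proof. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{T2}(b):}
Let $\tau=p/n$. All stochastic order symbols below are uniform in $p$. Take $\Sigma=I_p$ and compare $(\beta,\sigma^2)=(e_1/2,1/2)$ with $((1/2+cn^{-1/2})e_1,1/2-cn^{-1/2})$. Le Cam's two-point method gives a lower bound of order $n^{-1/2}$ for all four targets. We may thus assume that $\sqrt n\,\cR_\ell$ exceeds any chosen constant. Fix $h>0$ with $e^{2h}r^{1/8}<1$. In particular, we may assume that
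\begin{equation}\label{tau0}
\tau\ge\max(1-a/2,e^{-h}).
\end{equation}

\emph{Step 1: duality.}
Let $a'=a+1/\log n$. The problem \eqref{approx} on $[a',1]$ is the distance from $(t^{-\ell},0)$ to the subspace $\{(f,f):\deg f\le J\}$ in the norm $\|g\|_\infty+\delta\|f\|_\tau$. By the Hahn--Banach theorem and Lemma \ref{L3}, there is a signed measure $\nu$ on $[a',1]$, of total variation at most one, such that
\begin{equation}\label{dual}
\int t^{-\ell}d\nu\ge c\,\cR_\ell,\qquad \sum_{j\le J}m_j^2\le2\delta^2,\qquad\text{where } m_j=\int w^jd\nu .
\end{equation}
By Carath\'eodory's theorem, we may take $\nu$ to have $N\le J+3$ atoms $t_i$, with masses $\nu_i$. A small perturbation, allowed by the slack in \eqref{dual}, ensures that $t_i<1$. Since $|m_j|\le r^j$ and $r^J\le n^{-1/2}$, we have
\begin{equation}\label{mom}
|m_j|\le2\min(\delta,r^j)\ \text{ for all }j,\qquad \sum_{j\ge0}m_j^2\le C\delta^2 .
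\end{equation}

\emph{Step 2: two conjugate priors.}
Put
\[
b_i=\frac{1-t_i}{t_i},\qquad s_i=\frac{\tau-1+t_i}{b_i},
\]
so that $s_i\ge c$ and $s_ib_i\ge c\tau$. Draw a $p\times N$ matrix $U=(u_1,\dots,u_N)$ from the density proportional to
\[
\det(I_p+UU^T)^{-n/2}\exp\Big(-\frac n2\sum_is_i\|u_i\|^2\Big).
\]
For a small constant $c_0\le a^2/4$, let $\mu_i^\pm=c_0t_i^{-2}\max(\pm\nu_i,0)$. The two priors are
\[
\Sigma=(I_p+UU^T)^{-1},\qquad \beta=\sum_i\sqrt{\mu_i^\pm/b_i}\;u_i,\qquad \sigma^2=\sigma_\pm^2:=\frac12-\sum_it_i\mu_i^\pm,
\]
with Gaussian design and errors. Note that $\sum_i\mu_i^\pm\le1/4$ and $1/4\le\sigma_\pm^2\le1/2$.

The law of $(U,X)$ is the same under both priors. The determinant in the prior cancels the one in the likelihood of $X$. Hence, given $X$, the vectors $u_i/\sqrt{b_i}$ are independent with laws $N(0,C_i)$, where
\[
C_i=b_i^{-1}(ns_iI_p+X^TX)^{-1},\qquad \|C_i\|\le C/p .
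\]
With $K=XX^T/n$, it follows that exactly
\begin{equation}\label{cond}
Y\mid X\sim N\{0,\Lambda_\pm(K)\},\qquad \Lambda_\pm(x)=\sigma_\pm^2+\sum_i\mu_i^\pm\frac{x}{b_i(x+s_i)} .
\end{equation}

\emph{Step 3: the data laws are close.}
Let $F_n$ be the empirical spectral law of $K$. We use $y$, $F_\tau$, $Q_j$ and $\Xi=O_\pr(n^{-1/2})$ from Lemma \ref{LA} below. Write $w_i=(1-t_i)/\sqrt\tau$. Then $x+s_i=\sqrt\tau(1-2yw_i+w_i^2)/w_i$, and the generating function \eqref{gen} gives
\begin{equation}\label{key}
\frac{x}{b_i(x+s_i)}=\frac{t_ix}{\tau(1-2yw_i+w_i^2)}=t_i-\frac{t_i^2}{\sqrt\tau}\sum_{j\ge0}w_i^jQ_{j+1}(y).
\end{equation}
On $\sE(2h)$ we have $|Q_j|\le C(j+1)e^{2hj}$, so the series is uniformly bounded there. In particular, $\int\Lambda_\pm dF_\tau=1/2$ and
\[
\Lambda_+-\Lambda_-=-c_0\tau^{-1/2}\sum_{j\ge0}m_jQ_{j+1}.
\]
By \eqref{mom}, $|m_j|\le2\delta^{7/8}r^{j/8}$, so the last sum is at most $C\delta^{7/8}$ on $\sE(2h)$. By orthonormality, its squared norm in $L^2(F_\tau)$ is at most $C\delta^2$.

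Since $\Lambda_\pm\ge1/4$ on $[0,\infty)$, the Kullback--Leibler divergence between the two laws in \eqref{cond} is at most
\[
8n\int(\Lambda_+-\Lambda_-)^2dF_n\le Cc_0^2\,\frac n\tau\,(\delta^2+\delta^{7/4}\Xi)=Cc_0^2\{1+o_\pr(1)\}.
\]
Here we used $\delta^2=\tau/n\ge1/(2n)$. Choose $c_0$ small. By Pinsker's inequality, the two marginal laws of $(X,Y)$ are within $1/8$ in total variation for large $n$.

\emph{Step 4: the targets are separated.}
We have
\[
\tr C_i=\frac{\tau}{s_ib_i}-\frac1{s_i}\int\frac{x}{b_i(x+s_i)}\,dF_n(x).
\]
If $F_n$ is replaced by $F_\tau$, the integral equals $t_i$ by \eqref{key}, and the right side becomes $(\tau-1+t_i)/(s_ib_i)=1$. Thus $\max_i|\tr C_i-1|\le C\Xi$.

Given $X$, each entry of the Gram matrix of the vectors $u_i/\sqrt{b_i}$ has variance at most $C/p$. This matrix is therefore $I_N+O_\pr(n^{-1/2}\log n)$ in operator norm. Consequently, with probability tending to one,
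\[
\|UU^T\|\le(1/a'-1)\{1+O_\pr(n^{-1/2}\log n)\}\le1/a-1,
\]
which is A3. Likewise, $\beta\mid X\sim N(0,\sum_i\mu_i^\pm C_i)$ gives
\[
\|\beta\|^2=\sum_i\mu_i^\pm+O_\pr(n^{-1/2}).
\]
So the sampled law lies in $\mathcal G$ with probability tending to one.

Given the parameters, $\|Y\|^2/n=\eta+\sigma^2+O_\pr(n^{-1/2})$. By \eqref{cond} and Lemma \ref{LA}, also $\|Y\|^2/n=1/2+O_\pr(n^{-1/2})$. Hence $\eta=1/2-\sigma_\pm^2+O_\pr(n^{-1/2})$ and $\rho=1-2\sigma_\pm^2+O_\pr(n^{-1/2})$. Finally,
\[
\sum_i(\mu_i^+-\mu_i^-)=c_0\int t^{-2}d\nu,\qquad \sigma_-^2-\sigma_+^2=c_0\int t^{-1}d\nu .
\]
By \eqref{dual}, there are constants $\psi_\pm$ with $|\psi_+-\psi_-|\ge c_1\cR_\ell$ such that $\psi=\psi_\pm+O_\pr(n^{-1/2})$ under the respective priors.

Since $\sqrt n\,\cR_\ell$ is large, each prior gives probability at least $0.9$ to the event that the law is in $\mathcal G$ and $|\psi-\psi_\pm|\le c_1\cR_\ell/4$. Suppose that an estimator had $\sup_{\mathcal G}\pr(|T-\psi|\ge c_1\cR_\ell/4)<1/4$. Choosing the nearer of $\psi_\pm$ would give a test whose two error probabilities sum to less than $0.7$. Step 3 shows that this sum is at least $7/8$, a contradiction. \hfill$\blacksquare$

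\section{A technical lemma}

Let $\mathcal J$ be the infinite Jacobi matrix with diagonal $(\tau,1+\tau,1+\tau,\dots)$ and off-diagonal entries $\sqrt\tau$. Its spectral measure $F_\tau$ at $e_1$ is the Marchenko--Pastur law. This law is supported on $[(1-\sqrt\tau)^2,(1+\sqrt\tau)^2]$, together with an atom at zero if $\tau<1$. In the variable $y=y(x)=(1+\tau-x)/(2\sqrt\tau)$, the three-term recurrence shows that its orthonormal polynomials are $Q_j=\mathsf U_j-\tau^{-1/2}\mathsf U_{j-1}$. Thus
\begin{equation}\label{gen}
\sum_{j\ge0}w^jQ_j(y)=\frac{1-w/\sqrt\tau}{1-2yw+w^2}.
\end{equation}

\setcounter{lemma}{0}\renewcommand{\thelemma}{A.\arabic{lemma}}
\begin{lemma}\label{LA}
Let $\tau=p/n$ satisfy \eqref{tau0}, and let $Z$ be an $n\times p$ standard Gaussian matrix. Let $\Sigma$ be independent of $Z$, with $0\preceq\Sigma\preceq I_p$ and $\mathrm{rank}(I_p-\Sigma)\le J+3$. Let $F_n$ be the empirical spectral law of $K=Z\Sigma Z^T/n$. Then, uniformly in $p$, the spectrum of $y(K)$ lies in $[-\cosh h,\cosh h]$ with probability tending to one, and
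\[
\Xi:=\sup_g\Big|\int g(y(x))\,d(F_n-F_\tau)(x)\Big|=O_\pr(n^{-1/2}).
\]
The supremum is over all $g$ that are holomorphic and bounded by one on $\sE(2h)$.
\end{lemma}

\noindent\emph{Proof}:
Let $K_0=ZZ^T/n$. We have $Z\Pi Z^T/n\preceq K\preceq K_0$, where $\Pi$ projects onto a subspace of dimension $p-J-3$ on which $\Sigma$ is the identity. Let $W$ be an $n\times m$ standard Gaussian matrix. With probability at least $1-2e^{-x^2/2}$, the square roots of the eigenvalues of $WW^T$ all lie within $\sqrt n+x$ of $\sqrt m$ \cite{DS}. Take $x=n^{1/4}$, and note that $y(0)\le\cosh(h/2)$ when $\tau\le1$. With probability tending to one, the spectra of $y(K)$ and $y(K_0)$ then lie in $\mathcal I=[-\cosh h,\cosh h]$. The spectrum of $y(\mathcal J)$ lies in $\mathcal I$ as well.

On $\mathcal I$, we have $|\sT_j|\le e^{hj}$ and $|\sT_j'|\le j^2e^{hj}$. On the event just described, we compare $\int\sT_j\,dF_n$ with $\int\sT_j\,dF_\tau$ in three steps, for $1\le j\le\sqrt n$.

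First, $K-K_0$ has rank at most $J+3$. By interlacing, $\int\sT_j\,dF_n$ is within $Cj^2e^{hj}J/n$ of $n^{-1}\tr\sT_j(y(K_0))$.

Second, $K_0$ is rotationally invariant. Given its eigenvalues, $e_1^T\sT_j(y(K_0))e_1$ has that normalized trace as its mean, and has variance at most $Ce^{2hj}/n$.

Third, Householder reduction \cite{DE} conjugates $nK_0$, by an orthogonal matrix fixing $e_1$, to $BB^T$. Here $B$ is bidiagonal, with independent entries $\chi_p,\chi_{p-1},\dots$ on the diagonal and $\chi_{n-1},\chi_{n-2},\dots$ below it. The leading $j\times j$ blocks of $y(BB^T/n)$ and $y(\mathcal J)$ are therefore at expected Frobenius distance at most $C\sqrt{j/n}$. Their spectra lie in $\mathcal I$, and they determine $e_1^T\sT_j(y(K_0))e_1$ and $\int\sT_j\,dF_\tau$ respectively. For symmetric matrices, $\|g(B_1)-g(B_2)\|_F\le\mathrm{Lip}(g)\|B_1-B_2\|_F$. So these two numbers differ by at most $Cj^3e^{hj}n^{-1/2}$ in expectation on our event.

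Altogether, the expectation of $|\int\sT_j\,d(F_n-F_\tau)|$ on this event is at most $Cj^3e^{hj}n^{-1/2}$. For $j>\sqrt n$, the same bound follows from $|\sT_j|\le e^{hj}$. Every admissible $g$ has Chebyshev coefficients of modulus at most $2e^{-2hj}$. Summing over $j$ and applying Markov's inequality proves the lemma. \hfill$\blacksquare$

\end{document}
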